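\documentclass[11pt]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{reptheorem}[1]{\renewcommand{\reptitle}{Theorem~\ref{#1}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
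\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Knum}{\mathrm{K}_{\mathrm{num}}}
\newcommand{\piet}{\pi_1^{\textup{\'et}}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Geo}{\mathrm{Stab}^{\mathrm{Geo}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Imag}{Im}

\title{Stability conditions and \'etale covers}
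\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study where skyscraper sheaves can be destabilised on a smooth complex projective variety of arbitrary dimension. If the \'etale fundamental group is large, we show that the Bridgeland stability conditions which are invariant under all finite \'etale covers form a union of connected components, and that they are all geometric. This extends a theorem of Dell on free quotients of varieties with finite Albanese morphism, and it applies to varieties none of whose finite \'etale covers is irregular. By using covers that are only defined along closed subsets, we obtain a result for every variety: throughout the distinguished component, the stable factors of points are supported on a canonical family of subvarieties, the \'etale core. The class of varieties with trivial core is closed under fibrations and free quotients. When the core is at most one-dimensional, a wall of the geometric chamber requires a smooth rational curve. We also prove that all Le Potier functions of a variety with infinite \'etale fundamental group are locally Lipschitz.
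\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Y$ be a smooth complex projective variety. The stability conditions on $\Db(Y)$ form a complex manifold \cite{Bri07}. It has an open subset of \emph{geometric} stability conditions, those for which the skyscraper sheaves $\cO_y$ are stable of a common phase. Which features of $Y$ allow a geometric stability condition to deform to a non-geometric one?

Fu, Li, and Zhao proved that there are no non-geometric numerical stability conditions if the Albanese morphism is finite \cite[Theorem 1.1]{FLZ22}. Dell considered the quotient $Y=X/G$ of such a variety by a free action of a finite abelian group. She showed that the stability conditions fixed by the dual group form a union $\Stab^\ddagger(Y)$ of connected components, all of whose points are geometric. For surfaces she deduced that the geometric locus is a connected component \cite[Theorems 3.9 and 3.10]{Del25}. Non-abelian groups were then treated by Dell, Heng, and Licata \cite{DHL25}.

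All of these results depend on the action of $\Pic^0(X)$. In this article we use finite \'etale covers in its place, first covers of $Y$ and then covers of its closed subsets. This leads to a theorem with no hypothesis on $Y$.

\subsection{Geometric stability conditions and \'etale covers}

Fix a lattice $\Lambda$ which is a quotient of $\Knum(Y)$, and let $\Stab_\Lambda(Y)$ be the corresponding stability manifold. We call $\sigma\in\Stab_\Lambda(Y)$ \emph{invariant} under a finite Galois \'etale cover $\pi\colon X\to Y$ if tensoring with $\pi_*\cO_X$ preserves $\sigma$-semistable objects and their phases. Following Koll\'ar \cite{Kol95}, we say that $\piet(Y)$ is \emph{large} if the normalisation $V^\nu$ of each positive-dimensional subvariety has infinite image $\piet(V^\nu)\to\piet(Y)$. We state a special case of our first result.

\begin{reptheorem}{thm:global}
Suppose $\piet(Y)$ is large. Then the stability conditions that are invariant under all finite Galois \'etale covers form a union of connected components of $\Stab_\Lambda(Y)$, and every one of them is geometric.
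\end{reptheorem}

For the varieties considered by Dell, this union is $\Stab^\ddagger(Y)$; see Remark~\ref{rem:Dell}.

\begin{example}[Locally symmetric varieties]\label{ex:symmetric}
Let $Y$ be a compact quotient of a bounded symmetric domain by a torsion-free lattice. The domain has no compact subvarieties of positive dimension and the lattice is residually finite, so $\piet(Y)$ is large. Fake projective planes are of this form. If the lattice is irreducible and of higher rank, then every finite \'etale cover of $Y$ has trivial Albanese variety.
\end{example}

Li \cite{Li26} constructed geometric stability conditions on every polarised variety $(Y,H)$. They lie in a distinguished component $\Stab^\dagger_H(Y)$; see \cite{LLL26}. We work with the slightly wider class of \emph{principal} components (Definition~\ref{def:principal}), which also includes the component of the geometric locus of any surface. We will see that they all belong to the union above. In particular, that union is non-empty in every dimension, for the lattice defined by $H$.

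On a principal component one can say much more. A subvariety may have finite monodromy in the covers of $Y$, but infinite monodromy in the covers of a fibre that contains it. To take this into account, we define the \emph{\'etale core} $\Core(Y)$. It is the largest family of closed subsets such that the \'etale covers \emph{of the family itself} have bounded monodromy along each irreducible member (Definition~\ref{def:core}). It is \emph{trivial} if its members are finite sets. The following is our main result.

\begin{reptheorem}{thm:core}
Let $Y$ be any smooth projective variety, and let $\sigma$ lie in a principal component. Then the support of every stable factor of a skyscraper sheaf belongs to $\Core(Y)$. In particular, $\cO_y$ is $\sigma$-stable unless $y$ lies on a curve in $\Core(Y)$. If $\Core(Y)$ is trivial, the whole component is geometric.
\end{reptheorem}

The core is trivial when $\piet(Y)$ is large. Triviality passes to free quotients by arbitrary finite groups. It also passes from the target and the fibres of any morphism to its source, and the fibres may be singular or reducible (Proposition~\ref{prop:core}). Example~\ref{ex:towers} gives regular varieties with trivial core, in every dimension $n\geq3$, whose fundamental groups are not large.

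The restriction to particular components cannot be removed from either theorem. Indeed, Calabi--Yau threefolds of abelian type carry non-geometric stability conditions (Example~\ref{ex:CY}).

\subsection{Rational curves}

Every rational curve lies in the core. However, many rational curves do not give rise to walls.

\begin{reptheorem}{thm:curves}
Suppose that $\dim Y\geq2$ and that every member of $\Core(Y)$ has dimension at most $1$.
\begin{enumerate}
\item Every stability condition in $\Stab_H^\dagger(Y)$ is geometric.
\item If $Y$ contains no smooth rational curve, the same holds for every principal component, with respect to any lattice.
\end{enumerate}
\end{reptheorem}

In dimension $2$ the hypothesis says exactly that $\piet(Y)$ is infinite. In that case, known constructions of walls give a converse to (2); see Corollary~\ref{cor:surfaces}.

\subsection{The Le Potier function}

The Le Potier function $\Phi_{Y,H,B}$ is the optimal upper semi-continuous bound, in terms of the slope, for the twisted second Chern character of an $H$-semistable sheaf. Fu, Li, and Zhao conjectured that it is discontinuous on every regular surface. Dell disproved this by computing the function on free quotients, for classes $H$ and $B$ coming from the Albanese variety of the cover \cite[Theorem 4.18 and Example 4.19]{Del25}. Continuity turns out to require neither an Albanese variety nor a condition on the classes.

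\begin{reptheorem}{thm:LP}
Suppose $\dim Y\geq2$ and $\piet(Y)$ is infinite. Then $\Phi_{Y,H,B}$ is real-valued and locally Lipschitz for all $(H,B)\in\Amp_\R(Y)\times\NS_\R(Y)$.
\end{reptheorem}

\subsection{Related works}

The strategy of bounding the supports of stable factors by means of an invariance property is due to \cite{FLZ22}. Invariance under a single cover of $Y$ is studied in \cite{Pol07,MMS09,Del25,DHL25}, and the fact that it cuts out a union of components goes back to the last two of these. Our Lemma~\ref{lem:criterion} adapts the comparison of stability conditions with equal central charge in \cite[Proposition 4.2(a)]{CP10}. The use of condition \eqref{eq:Li} to pass to hyperplane sections comes from \cite{Li26}.

Restriction to the fibres of a map to an abelian variety was developed in \cite{LMP26}. Dutta and Vilches \cite[Theorems B and C]{DV26} used it to show that \emph{all} stability conditions are geometric on certain families of curves over varieties with finite Albanese morphism. These include bielliptic surfaces, for which they also report independent work of Dell. Our results allow far more general bases and fibres, but they do not imply those of \cite{DV26}, since we do not control all components. In particular, we do not settle Dell's question on the connectedness of the stability manifold of a Beauville-type surface; see Section~\ref{sec:questions}.

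Theorem~\ref{thm:curves} is related to \cite[Theorem 1.4]{Vil25}. There Vilches shows that limits of Arcara--Bertram stability conditions cannot correspond to the contraction of a smooth curve of positive genus.

\subsection{Notation}

We work over $\C$. Subvarieties are closed and integral, and tensor products of complexes are derived.

\smallskip
\begin{center}
\begin{tabular}{rl}
$Y$ & a smooth connected projective variety of dimension $n\geq1$\\
$\cH^k(M)$ & the $k$th cohomology sheaf of $M\in\Db(Y)$\\
$\D^{\leq k},\ \D^{\geq k}$ & the standard $t$-structure on $\Db(Y)$\\
$\Knum(Y)$ & the numerical Grothendieck group\\
$\Lambda$ & a torsion-free quotient of $\Knum(Y)$\\
$\Lambda_H$ & the quotient recording Hilbert polynomials for a very ample $H$\\
$\Stab(Y)$ & the space $\Stab_\Lambda(Y)$ for $\Lambda=\Knum(Y)$\\
$\Geo(Y)$ & the geometric locus in $\Stab(Y)$
\end{tabular}
\end{center}

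\section{The \'etale core}

We define the core and give rules for computing it. We then attach a functor to each cover.

\subsection{Covers of families of supports}

Let $T$ be a projective scheme. A \emph{family of supports} on $T$ is a collection $\cW$ of closed subsets that is stable under finite unions and under passing to closed subsets. We give its members the reduced structure.

\begin{definition}
A \emph{cover} $\pi$ of $\cW$ consists of a finite group $G$, a $G$-torsor $\pi_W\colon X_W\to W$ for each $W\in\cW$, and a transitive system of isomorphisms $X_{W'}|_W\cong X_W$ for $W\subset W'$. If $V\in\cW$ is irreducible, then $G$ permutes the irreducible components of $X_V$ transitively. We write $m_\pi(V)$ for their common degree over $V$.
\end{definition}

Equivalently, $m_\pi(V)$ is the order of the monodromy group of the pullback of $X_V$ to $V^\nu$.

\begin{definition}\label{def:core}
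The family $\cW$ has \emph{finite monodromy} if $\sup_\pi m_\pi(V)<\infty$ for every irreducible $V\in\cW$. Here $\pi$ runs over all covers of $\cW$, with all finite groups. The \emph{\'etale core} $\Core(T)$ is the family of supports generated by all families with finite monodromy.
\end{definition}

An irreducible member of $\Core(T)$ belongs to one of the generating families, and covers can be restricted to subfamilies. Hence $\Core(T)$ itself has finite monodromy. It contains all finite sets, and we call it \emph{trivial} if it has no other members.

\begin{proposition}\label{prop:core}
Let $f\colon T\to B$ be a morphism of projective schemes.
\begin{enumerate}
\item If $V\in\Core(T)$ is irreducible, then $\piet(V^\nu)\to\piet(T)$ has finite image. In particular, a variety with large \'etale fundamental group has trivial core.
\item If $W\in\Core(T)$, then $f(W)\in\Core(B)$.
\item If $B$ and all closed fibres of $f$ have trivial core, then so does $T$.
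\item If $f$ is a finite \'etale cover of varieties and $T$ has trivial core, then so does $B$.
\item Every rational curve in $T$ belongs to $\Core(T)$. If all members of $\Core(T)$ have dimension at most $1$, then no other integral curve does.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Every torsor over $T$ restricts to a cover of $\Core(T)$.

(2) The sets $f(W)$ with $W\in\Core(T)$ form a family of supports, and each cover $\pi$ of it pulls back to $\Core(T)$. An irreducible member $V'$ is the image of some irreducible $V\in\Core(T)$. After cutting by hyperplanes, we may assume that $V\to V'$ is generically finite, say of degree $e$. Then $m_\pi(V')\leq e\,m_{f^*\pi}(V)$, which is bounded.

(3) By (2), each member of $\Core(T)$ lies in finitely many fibres. Let $\cW_b$ consist of the members contained in $f^{-1}(b)$. A cover of $\cW_b$ extends to $\Core(T)$ by taking trivial torsors in the other fibres. So $\cW_b$ has finite monodromy, and hence consists of finite sets.

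(4) Let $\cW$ be generated by the preimages of the members of $\Core(B)$, and let $\pi$ be a cover of $\cW$ with group $G$. Composing with $f$ gives compatible \'etale covers of degree $N=|G|\deg f$ of the members of $\Core(B)$. The associated $\mathfrak S_N$-torsors form a cover $\pi'$ of $\Core(B)$, and $m_\pi(V)\leq m_{\pi'}(f(V))$. Thus $\cW\subset\Core(T)$.

(5) The first claim follows from (2), because $\bP^1$ is simply connected. For the second, let $C\in\Core(T)$ be a curve with $g(C^\nu)\geq1$, and let $N\geq1$. Take a connected $\Z/N$-torsor over $C^\nu$, and the trivial torsor over the normalisation of every other integral curve in $\Core(T)$. Choose a trivialisation of each of these torsors over each closed point. A torsor over a reduced curve amounts to a torsor over its normalisation, together with a transitive system of identifications between fibres over points with the same image. Our trivialisations supply such identifications, compatibly for all members of $\Core(T)$; over isolated points we take the trivial torsor. The resulting cover has $m_\pi(C)=N$. As $N$ is arbitrary, this is a contradiction.
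\end{proof}

\begin{example}\label{ex:towers}
Let $Y'$ be a smooth projective variety of dimension $k\geq1$ with trivial core. Choose a very ample line bundle $A$ on $Y'$ and an integer $e\geq k+3$. Let $Y\subset Y'\times\bP^2$ be a general member of $|A\boxtimes\cO(e)|$. Plane curves of degree $e$ with a rational component of degree $a$ have codimension $\frac12a(2e-a-3)+1$, and this is at least $e-1>k$ for $1\leq a\leq e$. So every fibre of $Y\to Y'$ is a curve without rational components. By (3) and (5), $Y$ has trivial core.

On the other hand, $\pi_1(Y)=\pi_1(Y')$ by the Lefschetz theorem, so $\piet(Y)$ is not large. If we start from a fake projective plane and iterate, we obtain such examples with $H^1(Y,\cO_Y)=0$ in all dimensions $n\geq3$.
\end{example}

\subsection{The functor attached to a cover}

Let $\cW$ be a family of supports on $Y$. Write $\Coh_\cW(Y)$ and $\Db_\cW(Y)$ for the full subcategories of sheaves and of complexes whose support belongs to $\cW$. It is a standard consequence of the Artin--Rees lemma that $\Db(\Coh_\cW(Y))\to\Db_\cW(Y)$ is an equivalence.

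Let $\pi$ be a cover of $\cW$ with group $G$, and put $d=|G|$. Each $X_W$ extends uniquely to every infinitesimal thickening of $W$. The structure sheaves of these torsors push forward to a compatible system $R$ of finite \'etale algebras of rank $d$. Every sheaf in $\Coh_\cW(Y)$ lives on such a thickening, so $F\mapsto R\otimes F$ is an exact endofunctor of $\Coh_\cW(Y)$. We denote the induced functor by
\[
\Psi=\Psi_\pi\colon\Db_\cW(Y)\longrightarrow\Db_\cW(Y).
\]
It preserves supports, and it commutes with tensoring by objects of $\Db(Y)$. The algebra structure of $R$ makes it a monad.

By a \emph{$\Psi$-module} we mean an object $M\in\Db_\cW(Y)$ with a morphism $a\colon\Psi M\to M$ that is unital and associative in the derived category. Its cohomology sheaves are then $R$-modules. For $g\in G$, let $M^g$ be the module obtained by twisting the action by the automorphism $g$ of $R$.

\begin{lemma}\label{lem:Psi}
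The functor $\Psi$ has the following properties.
\begin{enumerate}
\item It is left and right adjoint to itself, and $\Psi^2\cong\Psi^{\oplus d}$. The unit $M\to\Psi M$ has a retraction that is natural in $M$.
\item We have $[\Psi M]=d[M]$ in $\Knum(Y)$.
\item If $M$ is a $\Psi$-module, then the free module $\Psi M$ is isomorphic to $\bigoplus_{g\in G}M^g$.
\item Every skyscraper sheaf in $\Db_\cW(Y)$ admits a $\Psi$-module structure.
\item Suppose $M$ admits a $\Psi$-module structure. If $V\subset\supp M$ is a subvariety with generic point $\eta$, then
\[
m_\pi(V)\leq\sum_k\dim_{\kappa(\eta)}\cH^k(M)_\eta\big/\mathfrak m_\eta\cH^k(M)_\eta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use the trace form on $R$, the isomorphism $R\otimes R\cong\prod_{g\in G}R$, and the map $\frac1d\mathrm{tr}$. Part (2) holds because pullback along a finite \'etale cover of projective schemes multiplies Euler characteristics by the degree \cite[Example 18.3.9]{Ful98}. In (3), the actions on the $M^g$ define a morphism of modules $\Psi M\to\bigoplus_gM^g$. It is an isomorphism on cohomology sheaves, again because $R\otimes R\cong\prod_gR$. For (4), choose a point of the torsor above the given point.

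In (5), each of the vector spaces is a module over $R\otimes\kappa(\eta)$, which is a product of field extensions of degree $m_\pi(V)$. At least one of them is non-zero.
\end{proof}

The bound in (5) does not depend on $\pi$. Our aim is therefore to show that the factors of $\cO_y$ inherit module structures for all covers.

\section{Invariant stability conditions}

In this section we show that, on a principal component, $\Psi$ preserves semistability within any class of objects that is closed under suitable operations.

\subsection{Review: Bridgeland stability conditions}

We follow \cite{Bri07}. A point of $\Stab_\Lambda(Y)$ is a pair $\sigma=(\cP,Z)$, where $\cP$ is a slicing of $\Db(Y)$ and $Z\colon\Lambda\to\C$ is a compatible central charge, satisfying the support property. This property implies that $|Z(E)|$ has a positive lower bound on semistable objects. It also implies that each abelian category $\cP(\phi)$ has finite length.

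For $M\in\Db(Y)$ and $\phi\in\R$ there is a unique triangle
\[
M_{>\phi}\longrightarrow M\longrightarrow M_{\leq\phi},\qquad M_{>\phi}\in\cP(>\phi),\quad M_{\leq\phi}\in\cP(\leq\phi).
\]
We call its outer terms \emph{$\sigma$-truncations} of $M$. The Harder--Narasimhan (HN) factors of $M$ are iterated truncations. Their largest and smallest phases are denoted by $\phi^\pm(M)$, and their Jordan--H\"older factors are the \emph{stable factors} of $M$. For $M\in\cP(\phi)$, let $\soc M$ be the largest semisimple subobject in $\cP(\phi)$. Each stable factor of an object is a direct summand of a layer in the socle filtration of one of its HN factors.

If all skyscraper sheaves are stable, then they have the same phase \cite[Proposition 2.9]{FLZ22}. The geometric locus is open; see \cite[Proposition 9.4]{Bri08}.

We say that $\sigma$ satisfies \emph{Li's condition} if there is a very ample line bundle $L$ with
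\begin{equation}\label{eq:Li}
\cP(\phi)\otimes L\subset\cP(\leq\phi+1)\qquad\text{for all }\phi\in\R.
\end{equation}
By adjunction, \eqref{eq:Li} implies that $\cP(\phi)\otimes L^{-1}\subset\cP(\geq\phi-1)$ for all $\phi$.

\begin{theorem}[{\cite{Li26}, \cite[Sections 5 and 6]{LLL26}; see also \cite{Che26}}]\label{thm:Li}
Let $\iota\colon Y\hookrightarrow\bP^N$ be an embedding, and let $H=\iota^*\cO(1)$. There is a stability condition $(\cP',Z')$ on $\bP^N$ that satisfies Li's condition and for which
\[
\cP(\phi)=\{E:\iota_*E\in\cP'(\phi)\},\qquad Z=Z'\circ\iota_*
\]
define a geometric stability condition in the distinguished component $\Stab_H^\dagger(Y)\subset\Stab_{\Lambda_H}(Y)$.
\end{theorem}

\begin{definition}\label{def:principal}
A connected component of $\Stab_\Lambda(Y)$ is \emph{principal} if it contains a geometric stability condition satisfying Li's condition. When $Y$ is a surface, we only require that it contain a geometric stability condition.
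\end{definition}

By Theorem~\ref{thm:Li} and the projection formula, $\Stab_H^\dagger(Y)$ is principal.

\subsection{A criterion for invariance}

For the rest of this section, fix a cover of a family of supports $\cW$, with functor $\Psi$. Fix also a class of objects $\cC\subset\Db_\cW(Y)$ that is closed under isomorphisms, shifts, and $\Psi$. We do not assume that $\cC$ is closed under cones.

\begin{definition}
Suppose $\cC$ is closed under $\sigma$-truncations. We say that $\sigma$ is \emph{invariant on $\cC$} if $\Psi(\cC\cap\cP(\phi))\subset\cP(\phi)$ for all $\phi\in\R$.
\end{definition}

In that case, passing to HN factors shows that $\Psi(\cC\cap\cP(I))\subset\cP(I)$ for every interval $I$.

\begin{lemma}\label{lem:criterion}
Suppose $\cC$ is closed under $\sigma$-truncations.
\begin{enumerate}
\item Let $\cA=\cP(\psi,\psi+1]$. If $\Psi(\cC\cap\cA)\subset\cP(\psi-1,\psi+2]$, then $\Psi(\cC\cap\cA)\subset\cA$.
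\item If $\Psi(\cC\cap\cP(\phi))\subset\cP(\geq\phi-1)$ for all $\phi$, then $\sigma$ is invariant on $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $H^i$ for cohomology with respect to $\cA$; these functors preserve $\cC$. Let $M\in\cC\cap\cA$. By assumption, $\Psi M$ has cohomology only in degrees $-1,0,1$. Put $A=H^{-1}(\Psi M)$ and form the triangle $A[1]\to\Psi M\to Q$. Applying $\Psi$ gives a triangle
\[
\Psi A[1]\longrightarrow(\Psi M)^{\oplus d}\longrightarrow\Psi Q.
\]
The object $Q$ has cohomology in degrees $\geq0$, so $\Psi Q$ has cohomology in degrees $\geq-1$. The long exact sequence now shows that $H^{-1}(\Psi A)=0$ and that $H^0(\Psi A)$ embeds into $A^{\oplus d}$. Since $Z(\Psi A)=dZ(A)$, we get
\[
Z\big(A^{\oplus d}/H^0(\Psi A)\big)+Z\big(H^1(\Psi A)\big)=0.
\]
A non-zero object of $\cA$ has non-zero central charge, so $H^1(\Psi A)=0$. Thus $\Psi A\in\cA$, and
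\[
\Hom(A[1],\Psi M)=\Hom(\Psi A[1],M)=0.
\]
Hence $A=0$. We have shown that $\Psi$ sends $\cC\cap\cA$ to objects with cohomology in degrees $\geq0$. Applying this to $B=H^1(\Psi M)$ gives $\Hom(\Psi M,B[-1])=\Hom(M,\Psi B[-1])=0$. So $B=0$ as well.

(2) Let $0\neq M\in\cC\cap\cP(\phi)$, and let $A$ be the first HN factor of $\Psi M$. Then $\Hom(\Psi A,M)\neq0$ by adjunction, so $\phi(A)-1\leq\phi$. Therefore $\Psi M\in\cP[\phi-1,\phi+1]$, and (1) applies to every $\psi$. Letting $\psi$ range over $[\phi-1,\phi)$, we find that $\Psi M\in\cP(\phi)$.
\end{proof}

\begin{proposition}\label{prop:component}
Let $\Sigma$ be a connected component of $\Stab_\Lambda(Y)$. Suppose $\cC$ is closed under $\sigma$-truncations for all $\sigma\in\Sigma$. If one point of $\Sigma$ is invariant on $\cC$, then all of them are.
\end{proposition}

\begin{proof}
Let $\sigma,\tau\in\Sigma$ have slicings $\cP,\cQ$ at distance at most $\frac12$, and assume that $\sigma$ is invariant on $\cC$. An object $M\in\cC\cap\cQ(\phi)$ lies in $\cP(\geq\phi-\frac12)$. Hence
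\[
\Psi M\in\cP(\geq\phi-\tfrac12)\subset\cQ(\geq\phi-1).
\]
By Lemma~\ref{lem:criterion}(2), $\tau$ is invariant on $\cC$. So invariance is locally constant on $\Sigma$.
\end{proof}

\subsection{Invariance on principal components}

\begin{proposition}\label{prop:Li}
Suppose $\cC$ is closed under $\sigma$-truncations and under tensoring with objects of $\Db(Y)$. If $\sigma$ satisfies Li's condition, then it is invariant on $\cC$.
\end{proposition}

\begin{proof}
A section $s\in H^0(Y,L)$ gives a natural morphism $s_M\colon M\otimes L^{-1}\to M$. For a subspace $U\subset H^0(Y,L)$, set
\[
\cC_U=\{M\in\cC: s_M=0\text{ for all }s\in U\}.
\]
This class is closed under $\Psi$ and under tensoring with objects of $\Db(Y)$.

It is also closed under $\sigma$-truncations. Indeed, let $M\in\cC_U$, and put $A=M_{>\phi}$ and $B=M_{\leq\phi}$. Then $A\otimes L^{-1}\in\cP(>\phi-1)$, so $\Hom(A\otimes L^{-1},B[-1])=0$. For $s\in U$, the vanishing of $s_M$ implies that $s_A$ factors through $B[-1]$, and that $s_B$ factors through $A\otimes L^{-1}[1]$. Hence both are zero.

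We prove that $\sigma$ is invariant on $\cC_U$ by induction on the codimension of $U$. The case $U=0$ is the proposition. Objects of $\cC_U$ are supported on the base locus of $U$. If $U$ has codimension at most $1$, this locus is empty or a point. The cover is then trivial on it, so $\Psi M\cong M^{\oplus d}$ for all $M\in\cC_U$.

Otherwise, choose a two-dimensional subspace $U'\subset H^0(Y,L)$ with $U\cap U'=0$. Let $M\in\cC_U\cap\cP(\phi)$. For $0\neq s\in U'$, let $D_s$ be its divisor, and consider the triangle
\[
M\otimes L^{-1}\xrightarrow{\ s_M\ }M\longrightarrow M\otimes\cO_{D_s}.
\]
The last term belongs to $\cC_{U+\C s}$. It also lies in $\cP(\geq\phi)$, because $M$ and $M\otimes L^{-1}[1]$ do. By induction, $\Psi M\otimes\cO_{D_s}\in\cP(\geq\phi)$. So for any $B\in\cP(<\phi-1)$, this object has no non-zero morphism to $B$ or to $B[1]$. Therefore $s$ induces an isomorphism
\[
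\Hom(\Psi M,B)\longrightarrow\Hom(\Psi M\otimes L^{-1},B).
\]
This map is linear in $s$. Its determinant is a homogeneous polynomial on $U'\cong\C^2$, of degree $\dim\Hom(\Psi M,B)$, with no zero outside the origin. So the degree is $0$. It follows that $\Psi M\in\cP(\geq\phi-1)$, and Lemma~\ref{lem:criterion}(2), applied to $\cC_U$, completes the induction.
\end{proof}

\begin{corollary}\label{cor:principal}
Let $\Sigma$ be a principal component. Suppose $\cC$ is closed under tensoring with objects of $\Db(Y)$, and under $\sigma$-truncations for all $\sigma\in\Sigma$. Then every $\sigma\in\Sigma$ is invariant on $\cC$.
\end{corollary}

\begin{proof}
By Propositions~\ref{prop:component} and~\ref{prop:Li}, it remains to treat a geometric stability condition on a surface. Rotate it so that skyscraper sheaves have phase $1$. Then $\cA=\cP(0,1]$ is a tilt of $\Coh(Y)$; see \cite[Lemma 10.1]{Bri08} or \cite[Lemma 5.7]{Del25}. Thus
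\[
\cA\subset\D^{\geq-1}\cap\D^{\leq0}\subset\cP(-1,2].
\]
As $\Psi$ is exact on sheaves, Lemma~\ref{lem:criterion}(1) gives $\Psi(\cC\cap\cA)\subset\cA$. This implies the hypothesis of Lemma~\ref{lem:criterion}(2).
\end{proof}

\section{Geometric stability conditions and \'etale covers}

We first show that module structures descend to the factors of an object. We apply this to covers of $Y$, and then to covers of a family of supports built from the stability conditions themselves.

\subsection{Modules and stable factors}

Call a class $\cC$ \emph{$\sigma$-closed} if it is closed under isomorphisms, shifts, and $\sigma$-truncations, and if it contains $\soc M$ and $M/\soc M$ for each of its $\sigma$-semistable objects $M$.

\begin{proposition}\label{prop:modules}
Let $\cC\subset\Db_\cW(Y)$ be $\sigma$-closed and closed under $\Psi$, and suppose $\sigma$ is invariant on $\cC$. Then the objects of $\cC$ that admit a $\Psi$-module structure form a $\sigma$-closed class.
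\end{proposition}

\begin{proof}
\emph{Step 1. If $A\in\cC\cap\cP(\phi)$ is semisimple, then so is $\Psi A$.} This is a form of Clifford's theorem. Let $\cS$ be the Serre subcategory of $\cP(\phi)$ generated by $\cC\cap\cP(\phi)$. Every simple object of $\cS$ is a summand of a socle layer of an object of $\cC\cap\cP(\phi)$, and such layers again lie in $\cC$. Hence $\cS\subset\Db_\cW(Y)$, and $\Psi$ restricts to an exact endofunctor of $\cS$. The $\Psi$-modules in $\cS$ therefore form an abelian category of finite length.

Let $F$ be a simple module. By Lemma~\ref{lem:Psi}(3), $\Psi F$ is a semisimple module. So for any subobject $F'\subset F$ in $\cS$, the inclusion $\Psi F'\subset\Psi F$ has a retraction. Composing it with the unit and with the retraction of Lemma~\ref{lem:Psi}(1), we obtain
\[
F\longrightarrow\Psi F\longrightarrow\Psi F'\longrightarrow F'.
\]
This is a retraction of $F'\subset F$. Thus simple modules are semisimple as objects of $\cS$.

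Now let $E\in\cS$ be simple. It embeds into $\Psi E$, so it is a subquotient in $\cS$ of some simple module $F$. Then $\Psi E$ is a subquotient of the semisimple module $\Psi F$. It is therefore a sum of simple modules, and hence a semisimple object.

\emph{Step 2. Descent of the action.} Let $M\in\cC$ have a module structure $a$. Consider a triangle $A\xrightarrow{i}M\xrightarrow{p}B$ in which either $A=M_{>\phi}$, or $M\in\cP(\phi)$ and $A=\soc M$. Invariance gives
\begin{equation}\label{eq:vanishing}
\Hom(\Psi^jA,B[-1])=0\qquad\text{for }j=0,1,2.
\end{equation}
Moreover, $p\circ a\circ\Psi i=0$. In the first case this follows by comparing phases. In the second case $\Psi A$ is semisimple by Step 1, so its image in $M$ lies in $\soc M$.

Hence $a$ extends to a morphism of triangles, with components $a_A\colon\Psi A\to A$ and $a_B\colon\Psi B\to B$. By \eqref{eq:vanishing}, a morphism $\Psi^jA\to A$ is determined by its composition with $i$. Likewise, a morphism $\Psi^jB\to B$ is determined by its composition with $\Psi^jp$. So the unit and associativity axioms for $a_A$ and $a_B$ follow from those for $a$.
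\end{proof}

We also need the following standard observation; compare \cite{FLZ22}.

\begin{lemma}\label{lem:point}
Let $E$ be a simple subobject of the first HN factor of $\cO_y$. If $\cO_y$ is not stable, then $\supp E$ contains a curve through $y$.
\end{lemma}

\begin{proof}
The composition $E\to\cO_y$ is non-zero, so $y\in\supp E$. Since $E$ is stable, we have $\Hom(E,E)=\C$ and $\Hom(E,E[k])=0$ for $k<0$. In particular, $\supp E$ is connected. If it were equal to $\{y\}$, then $E$ would be a shift of $\cO_y$ by \cite[Lemma 4.5]{Huy06}, and $\cO_y$ would be stable.
\end{proof}

\subsection{Applications to varieties with large fundamental group}

Let $\sX$ be a set of finite Galois \'etale covers $\pi\colon X\to Y$. Let $\Stab_\Lambda(Y)^\sX$ be the set of stability conditions such that $\cP(\phi)\otimes\pi_*\cO_X\subset\cP(\phi)$ for all $\phi\in\R$ and all $\pi\in\sX$.

\begin{theorem}\label{thm:global}
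The set $\Stab_\Lambda(Y)^\sX$ is a union of connected components, and it contains every principal component. Let $\sigma$ belong to it, and let $V$ be a subvariety of the support of a stable factor of a skyscraper sheaf. Then
\[
\sup_{\pi\in\sX}m_\pi(V)<\infty.
\]
In particular, if this supremum is infinite for every integral curve $V\subset Y$, then $\Stab_\Lambda(Y)^\sX$ consists of geometric stability conditions. This is the case when $\piet(Y)$ is large and $\sX$ is the set of all finite Galois \'etale covers.
\end{theorem}

\begin{proof}
Let $\cW$ be the family of all closed subsets, and let $\cC=\Db(Y)$. The first assertion follows from Proposition~\ref{prop:component} and Corollary~\ref{cor:principal}.

The subvariety $V$ lies in the support of a socle layer $M$ of an HN factor of some $\cO_y$. By Lemma~\ref{lem:Psi}(4) and Proposition~\ref{prop:modules}, $M$ admits a $\Psi_\pi$-module structure for every $\pi\in\sX$. Lemma~\ref{lem:Psi}(5) then bounds $m_\pi(V)$ independently of $\pi$. The remaining assertions follow from Lemma~\ref{lem:point}.
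\end{proof}

\begin{remark}\label{rem:Dell}
Let $p\colon X\to Y=X/G$ be a free abelian quotient, where $X$ has finite Albanese morphism. Let $X_m\to X$ be the pullback of multiplication by $m$ on $\Alb(X)$. It corresponds to a characteristic subgroup of $\pi_1(X)$, so $X_m\to Y$ is Galois. Take $\sX=\{X_m\to Y\}_{m\geq1}$. Every curve in $X$ maps non-constantly to $\Alb(X)$, so every curve in $Y$ has unbounded monodromy in these covers.

The structure sheaf of $X_m$ pushes forward to $\bigoplus p_*P$, where $P$ runs over the $m$-torsion points of $\Pic^0(X)$. If $\sigma\in\Stab^\ddagger(Y)$, then $p^*$ and $p_*$ preserve semistability and phases for the corresponding stability condition on $X$ \cite[Theorem 3.3]{Del25}. The latter is fixed by $\Pic^0(X)$; see \cite[Theorem 3.5.1]{Pol07} and \cite{FLZ22}. Since $E\otimes p_*P=p_*(p^*E\otimes P)$, we get $\sigma\in\Stab(Y)^\sX$. The converse is the case $m=1$. Thus $\Stab(Y)^\sX=\Stab^\ddagger(Y)$, and we recover \cite[Theorem 3.9]{Del25}. For the comparison made in the introduction, the union is to be taken with respect to this set of covers.
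\end{remark}

\subsection{Applications to arbitrary varieties}

\begin{theorem}\label{thm:core}
Let $\Sigma$ be a principal component of $\Stab_\Lambda(Y)$, and let $\sigma\in\Sigma$. Then the support of every stable factor of a skyscraper sheaf belongs to $\Core(Y)$. In particular, $\cO_y$ is $\sigma$-stable unless $y$ lies on a curve in $\Core(Y)$. If $\Core(Y)$ is trivial, then $\Sigma$ consists of geometric stability conditions.
\end{theorem}

\subsubsection*{Idea of the proof}
A cover of a closed subset $W$ cannot be used directly, because the HN factors of an object supported on $W$ may have larger support. So we collect all the objects that our arguments could produce from skyscraper sheaves, and we use covers of the family of their supports. Minimality then forces all of these objects to be modules.

\begin{proof}
Let $\cC\subset\Db(Y)$ be the smallest class that contains all skyscraper sheaves and has the following properties:
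\begin{itemize}
\item[(a)] it is $\tau$-closed for every $\tau\in\Sigma$;
\item[(b)] it is closed under tensoring with objects of $\Db(Y)$;
\item[(c)] if $M\in\cC$, and $\Psi'$ is the functor attached to a torsor over $\supp M$ under a finite group, then $\Psi'M\in\cC$.
\end{itemize}
Such a class exists, since these properties hold for $\Db(Y)$ and are preserved by intersections. Let $\cW$ be the family of supports generated by the sets $\supp M$ with $M\in\cC$. By (a), it contains the support of every stable factor of every skyscraper sheaf. In view of Lemma~\ref{lem:point}, it suffices to show that $\cW$ has finite monodromy.

Let $\pi$ be a cover of $\cW$, and let $\Psi=\Psi_\pi$. By (c), $\cC$ is closed under $\Psi$. By (a), (b), and Corollary~\ref{cor:principal}, every $\tau\in\Sigma$ is invariant on $\cC$.

Let $\cC'\subset\cC$ consist of the objects that admit a $\Psi$-module structure. It contains the skyscraper sheaves by Lemma~\ref{lem:Psi}(4), and it satisfies (a) by Proposition~\ref{prop:modules}. Now let $M\in\cC'$ and $W=\supp M$. On complexes of sheaves supported on $W$, each of the functors in (b) and (c) is a tensor product. It therefore commutes with $\Psi$, compatibly with the unit and the multiplication. The objects $M$, $\Psi M$, and $\Psi^2M$ are all supported on $W$. So we may apply the functor to the action $\Psi M\to M$, and we obtain a module structure on the image of $M$. Hence $\cC'$ satisfies (b) and (c).

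By minimality, $\cC'=\cC$. Every irreducible $V\in\cW$ lies in the support of some $M\in\cC$, and we have shown that $M$ is a $\Psi_\pi$-module for every cover $\pi$ of $\cW$. By Lemma~\ref{lem:Psi}(5), the numbers $m_\pi(V)$ are bounded.
\end{proof}

Combining this with Proposition~\ref{prop:core} gives the following.

\begin{corollary}
Let $X=T_0\to T_1\to\dots\to T_k=\operatorname{Spec}\C$ be morphisms of projective schemes, where $X$ is a smooth variety. Suppose that each connected component of each closed fibre of each $T_i\to T_{i+1}$ has large \'etale fundamental group. Let $Y$ be the quotient of $X$ by a free action of a finite group. Then every principal component of $\Stab_\Lambda(Y)$ consists of geometric stability conditions.
\end{corollary}

The next example shows that Theorems~\ref{thm:global} and~\ref{thm:core} do not extend to the whole stability manifold. Spherical twists are used to produce further components on Calabi--Yau threefolds in \cite{Nor26}; see also \cite{OY26}.

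\begin{example}\label{ex:CY}
Let $p\colon A\to Y$ be a free quotient of an abelian threefold with $\omega_Y\cong\cO_Y$ and $H^1(Y,\cO_Y)=0$; see \cite[Example 3.14]{Del25}. Then $\piet(Y)$ is large and $\cO_Y$ is spherical. Its twist $T$ acts on $\Stab_{\Lambda_H}(Y)$, because $[TE]=[E]-\chi(E)[\cO_Y]$. Let $\cV=p_*P$ for a non-trivial $P\in\Pic^0(A)$. As $H^*(Y,\cV)=0$, we have $T\cV\cong\cV$, whereas $T\cO_Y\cong\cO_Y[-2]$. So for any $\sigma$, the difference $\phi^+(\cO_Y)-\phi^+(\cV)$, computed for $T^k\sigma$, tends to infinity with $k$.

For a geometric stability condition, this difference is at most $3$. Indeed, if points have phase $1$, then $\phi^+(\cO_Y)\leq1$ by Lemma~\ref{lem:phases}(1) below, and $\Hom(\cO_y,\cV[3])\neq0$ gives $\phi^+(\cV)\geq-2$. Hence $T^k\sigma$ is not geometric for $k\gg0$.
\end{example}

\section{Rational curves and the geometric chamber}

We now study the boundary of the geometric locus when the core has dimension at most $1$. We will show that a curve of positive arithmetic genus has too many semistable sheaves to give a wall.

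\subsection{Sheaves on curves}

The first lemma is a variant of \cite[Lemma 10.1]{Bri08}.

\begin{lemma}\label{lem:phases}
Suppose all skyscraper sheaves are $\sigma$-semistable of phase $1$.
\begin{enumerate}
\item We have $\cP(>0)\subset\D^{\leq0}$ and $\Coh(Y)\subset\cP(\leq1)$.
\item If $K\in\D^{\leq0}$ and $\dim\supp K\leq1$, then $K\in\cP(\geq0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the top cohomology sheaf of $E\neq0$ is in degree $k$, then $\Hom(E,\cO_y[-k])\neq0$ for some $y$. Hence $\phi^-(E)\leq1-k$, which gives the first inclusion. Objects of $\cP(>1)$ then lie in $\D^{\leq-1}$, so they have no non-zero morphisms to sheaves. This gives the second.

(2) We may assume that $K$ is a sheaf. Let $B\in\cP(<0)$. Then $\Hom(\cO_y,B[k])=0$ for all $y$ and all $k\leq1$. By Serre duality, $\Hom(B,\cO_y[j])=0$ for $j\geq n-1$. So $B$ is isomorphic to a bounded complex of vector bundles in degrees $\geq2-n$. For any vector bundle $F$ we have $\Ext^j(K,F)=0$ when $j\leq n-2$. Therefore $\Hom(K,B)=0$.
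\end{proof}

\begin{lemma}\label{lem:curvesheaves}
Let $C\not\cong\bP^1$ be an integral projective curve. For all integers $r\geq1$ and $e$, there is a torsion-free sheaf $N$ on $C$ with $\rk N=r$ and $\chi(N)=e$, such that $\chi(I)\leq\frac er\rk I$ for all subsheaves $I\subset N$.
\end{lemma}

\begin{proof}
For smooth curves of positive genus, this is the classical existence of semistable bundles. Next consider the relative moduli space of semistable sheaves with Hilbert polynomial $3rm+e$ on the universal plane cubic. It is projective over $\bP^9$ by \cite[Theorem 4.3.7]{HL10}, and it dominates $\bP^9$. So the lemma also holds for nodal and cuspidal cubics.

In general, there is a finite birational morphism $g\colon C'\to C$ from a curve of one of these kinds. If $C$ is not rational, take the normalisation. Otherwise, the normalisation $\bP^1\to C$ identifies two points or kills a tangent vector, so it factors through a nodal or a cuspidal cubic. Let $N'$ be a suitable sheaf on $C'$, and put $N=g_*N'$. A subsheaf $I\subset N$ generates a subsheaf $I'\subset N'$ of the same rank, and $\chi(I)\leq\chi(I')$.
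\end{proof}

\subsection{Walls of the geometric chamber}

\begin{theorem}\label{thm:curves}
Suppose that $n\geq2$ and that every member of $\Core(Y)$ has dimension at most $1$.
\begin{enumerate}
\item Every stability condition in $\Stab_H^\dagger(Y)$ is geometric.
\item If $Y$ contains no smooth rational curve, the same holds for every principal component of $\Stab_\Lambda(Y)$, for any $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose a principal component contains a non-geometric stability condition. Its geometric locus is open and non-empty, so the closure of this locus contains a non-geometric point $\sigma=(\cP,Z)$. All skyscraper sheaves are then $\sigma$-semistable of the same phase. After acting by $\C$, we may assume that this phase is $1$ and that $Z(\cO_y)=-1$. By Theorem~\ref{thm:core}, their stable factors are supported in dimension at most $1$.

\emph{Step 1. If $E\in\cP(1)$ is stable, then every quotient sheaf $I$ of $\cH^0(E)$ lies in $\cP(1)$.} We may assume $\cH^0(E)\neq0$. Since $E\in\D^{\leq0}$, there is a non-zero morphism $E\to\cO_y$ for some $y$. So $E$ is a stable factor of $\cO_y$, and $\dim\supp E\leq1$. Complete $E\to I$ to a triangle $K\to E\to I$. Then $K\in\D^{\leq0}$, so $K\in\cP(\geq0)$ by Lemma~\ref{lem:phases}(2). Thus $I\in\cP(\geq1)$, and Lemma~\ref{lem:phases}(1) gives $I\in\cP(1)$.

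\emph{Step 2. There is an integral curve $C$ with $\Imag Z(\cO_C)=0$.} Choose $y$ such that $\cO_y$ is not stable. Let $E\subset\cO_y$ be a simple subobject in $\cP(1)$, with quotient $Q$. Then $\dim\supp Q\leq1$. By Lemma~\ref{lem:phases}(2), the standard truncation of $Q$ to degrees $\leq-2$ lies in $\cP(\geq2)$. Its morphism to $Q$ is therefore zero, so $Q\in\D^{\geq-1}$. It follows that $E$ is a sheaf.

By Lemma~\ref{lem:point}, $\supp E$ contains an integral curve $C$. So $E$ has a quotient $I$ which is an $\cO_C$-module of rank $r>0$, and $I\in\cP(1)$ by Step 1. The numerical class of $I$ differs from $r[\cO_C]$ by a multiple of $[\cO_y]$. Hence $\Imag Z(\cO_C)=0$.

\emph{Step 3. Every integral curve $C$ with $\Imag Z(\cO_C)=0$ is smooth and rational.} There is a real number $b$ such that
\[
Z(I)=b\rk I-\chi(I)
\]
for all coherent $\cO_C$-modules $I$. Suppose $C\not\cong\bP^1$. For $r\geq1$, let $N_r$ be the sheaf given by Lemma~\ref{lem:curvesheaves} with $e=\lfloor br\rfloor$. Then $Z(I)\geq0$ for every subsheaf $I\subset N_r$.

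By Lemma~\ref{lem:phases}, we have $N_r\in\cP[0,1]$. Since $Z(N_r)$ is real, its HN factors have phase $0$ or $1$. If phase $1$ occurred, there would be a non-zero morphism $E\to N_r$ with $E\in\cP(1)$ stable. It would factor through $\cH^0(E)$. Its image $I$ would then satisfy $Z(I)<0$ by Step 1, which is impossible. So $N_r$ is semistable of phase $0$.

However, the numbers $Z(N_r)=br-\lfloor br\rfloor$ have infimum $0$. This contradicts the support property.

Steps 2 and 3 prove (2). If $\Lambda=\Lambda_H$, then $\Imag Z(\cO_C)$ is a constant multiple of $H\cdot C$, and the constant vanishes by Step 2. By Step 3, every integral curve in $Y$ would then be rational and smooth. This is false for complete intersections of large degree, so (1) follows.
\end{proof}

\begin{corollary}\label{cor:surfaces}
Let $S$ be a smooth projective surface with infinite \'etale fundamental group. Then $\Geo(S)$ is a connected component of $\Stab(S)$ if and only if $S$ contains no smooth rational curve.
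\end{corollary}

\begin{proof}
By Proposition~\ref{prop:core}(1), we have $S\notin\Core(S)$. The set $\Geo(S)$ is non-empty and connected \cite[Theorem 5.36]{Del25}. So if there is no smooth rational curve, it is a component by Theorem~\ref{thm:curves}(2).

Conversely, a smooth rational curve of negative self-intersection gives a wall of $\Geo(S)$; see \cite[Theorem 1.2]{Tod13} and \cite[Theorem 5.4 and Lemma 7.2]{TX22}. Suppose $S$ has a smooth rational curve, but none of negative self-intersection. Then $S$ is minimal and $K_S$ is not nef. As $\piet(S)$ is infinite, $S$ is a $\bP^1$-bundle over a curve of positive genus. In this case $\Stab(S)$ is connected and differs from $\Geo(S)$ by \cite[Theorem D]{DV26}.
\end{proof}

\section{The Le Potier function}

Dell's computation of the Le Potier function uses semi-homogeneous bundles on abelian varieties. As a substitute, we construct semistable sheaves of unbounded rank with bounded Chern classes, and we take their tensor powers.

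\subsection{Review: slope stability}

Let $n\geq2$, and fix $(H,B)\in\Amp_\R(Y)\times\NS_\R(Y)$. For $\xi,\xi'\in\NS_\R(Y)$, put
\[
\langle\xi,\xi'\rangle=\frac{H^{n-2}\cdot\xi\cdot\xi'}{H^n},\qquad q(\xi)=\tfrac12\langle\xi,\xi\rangle-\langle B,\xi\rangle.
\]
For a non-zero torsion-free sheaf $F$, put $\xi(F)=c_1(F)/\rk F$ and $\mu(F)=\langle H,\xi(F)\rangle$, and define
\[
\Delta(F)=\tfrac12\langle\xi(F),\xi(F)\rangle-\frac{H^{n-2}\cdot\ch_2(F)}{H^n\rk F},\qquad\nu(F)=q(\xi(F))-\Delta(F).
\]
In this section, semistability refers to the slope $\mu$. The Le Potier function of \cite[Definition 4.5 and Lemma 4.7]{Del25} is
\[
\Phi_{Y,H,B}(x)=\lim_{\varepsilon\to0^+}\sup\{\nu(F): F\text{ semistable},\ |\mu(F)-x|<\varepsilon\}.
\]

The Bogomolov--Gieseker inequality says that $\Delta(F)\geq0$ for semistable $F$ \cite[Theorem 4.3]{Del25}. Together with the Hodge index theorem, it gives $\Phi_{Y,H,B}<\infty$. Taking reflexive hulls preserves semistability and $\xi$, and it does not increase $\Delta$. So we may restrict to reflexive sheaves in the definition.

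Duals and reflexive tensor products of semistable reflexive sheaves are semistable; for real classes, see \cite[Theorem 4.2]{GKP16}. Reflexive sheaves are locally free outside a subset of codimension at least $3$. Hence $\xi$ and $\Delta$ are additive under reflexive tensor products, while $\xi(F^\vee)=-\xi(F)$ and $\Delta(F^\vee)=\Delta(F)$.

\subsection{Semistable sheaves of large rank}

\begin{lemma}\label{lem:small}
Suppose $\piet(Y)$ is infinite. Then there are a class $c\in\NS_\R(Y)$ with $\langle H,c\rangle<0$, a constant $C_0\geq0$, and semistable reflexive sheaves $F_m$ of ranks $r_m\to\infty$, such that
\[
c_1(F_m)=c\qquad\text{and}\qquad\Delta(F_m)\leq C_0/r_m.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Modifying flat bundles.} The group $\piet(Y)$ has infinitely many pairwise non-isomorphic irreducible representations with finite image. Let $\cV_1,\cV_2,\dots$ be the associated flat bundles. Choose a very ample line bundle $A$ and a smooth divisor $D\in|A|$, and set $N=(\omega_Y\otimes A^{n+1})|_D$.

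Let $\cV=\cV_1\oplus\dots\oplus\cV_m$ with $m\geq n$, and let $\pi\colon X\to Y$ be a connected Galois \'etale cover that trivialises its monodromy. By Kodaira vanishing on $X$, the bundle $\cV^\vee\otimes\omega_Y\otimes A^{n+1}$ is $0$-regular, and so it is globally generated. Since $\rk\cV>\dim D$, a general morphism $u\colon\cV\to N$ is surjective and is non-zero on every $\cV_i$. Let $K=\ker u$.

\emph{Step 2. For every subsheaf $0\neq F\subset K$, the class $-c_1(F)$ is pseudo-effective and non-zero.} Write $\pi^*\cV=U\otimes\cO_X$, and let $s=\rk F$. The inclusion of $F$ gives a non-zero morphism $\det\pi^*F\to\bigwedge^sU\otimes\cO_X$. So $(\det\pi^*F)^{-1}$ has a non-zero section, and $-c_1(F)$ is pseudo-effective.

Suppose this class is zero. Then $\det\pi^*F$ is trivial and the morphism is constant. Therefore $\pi^*F$ agrees in codimension $1$ with $U'\otimes\cO_X$, for some subspace $U'\subset U$ that is invariant under the Galois group. As $U$ is multiplicity-free, $U'$ contains one of its irreducible summands. Hence $F$ contains some $\cV_i$ at the generic point of $D$. This forces $u|_{\cV_i}=0$, a contradiction.

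\emph{Step 3. Bounding the factors.} Let $0=K_0\subset\dots\subset K_l=K$ be the HN filtration for $\mu$, with factors $Q_j$. By Step 2, all the $Q_j$ have negative slope. So the numbers $-H^{n-1}\cdot c_1(K_j)$ increase strictly from $0$ to $H^{n-1}\cdot D$. There are only finitely many integral pseudo-effective numerical classes of bounded degree. Hence $l$ is bounded, and the classes $c_1(Q_j)$ lie in a finite set, independently of $m$.

The Bogomolov--Gieseker inequality now bounds each $H^{n-2}\cdot\ch_2(Q_j)$ from above. These numbers add up to $-H^{n-2}\cdot\ch_2(N)$, so they are also bounded from below. Let $F_m$ be the reflexive hull of a factor of largest rank. Then $r_m\geq m/l$, and $r_m\Delta(F_m)$ is bounded above. Finally, pass to a subsequence on which $c_1(F_m)$ is constant.
\end{proof}

\subsection{Continuity}

\begin{theorem}\label{thm:LP}
Suppose $n\geq2$ and $\piet(Y)$ is infinite. Then $\Phi_{Y,H,B}$ is real-valued and locally Lipschitz for all $(H,B)\in\Amp_\R(Y)\times\NS_\R(Y)$.
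\end{theorem}

\begin{proof}
Write $\Phi=\Phi_{Y,H,B}$. With the notation of Lemma~\ref{lem:small}, put $\theta=c/\langle H,c\rangle$ and $C_1=C_0/|\langle H,c\rangle|$. Let $F$ be a semistable reflexive sheaf, and let $t\in\R$. Choose integers $k_m$ with $k_m/r_m\to t/\langle H,c\rangle$. Let $E_m$ be the reflexive tensor product of $F$ with $|k_m|$ copies of $F_m$ if $k_m\geq0$, and with $|k_m|$ copies of $F_m^\vee$ otherwise. Then $E_m$ is semistable, and
\[
\xi(E_m)\to\xi(F)+t\theta,\qquad\limsup_m\Delta(E_m)\leq\Delta(F)+C_1|t|.
\]
Since $\langle H,\theta\rangle=1$, it follows that
\begin{equation}\label{eq:LP}
\Phi(\mu(F)+t)\geq\nu(F)+q(\xi(F)+t\theta)-q(\xi(F))-C_1|t|.
\end{equation}

Let $J\subset\R$ be a compact interval. Taking $F=\cO_Y$ in \eqref{eq:LP} shows that $\Phi\geq-C_2$ on $J$, for some constant $C_2$. In particular, $\Phi$ is real-valued.

Now consider the sheaves $F$ for which $\mu(F)$ is within distance $1$ of $J$ and $\nu(F)\geq-C_2-1$. They satisfy $q(\xi(F))\geq-C_2-1$. The form $\langle\ ,\ \rangle$ is negative definite on $H^\perp$, so the classes $\xi(F)$ lie in a bounded set. By \eqref{eq:LP}, there is a constant $C_3$, independent of $F$, such that
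\[
\Phi(x')\geq\nu(F)-C_3|x'-\mu(F)|\qquad\text{for all }x'\in J.
\]
Given $x\in J$, we can choose such sheaves with $(\mu(F),\nu(F))$ tending to $(x,\Phi(x))$. This gives $\Phi(x')\geq\Phi(x)-C_3|x'-x|$. Exchanging $x$ and $x'$ completes the proof.
\end{proof}

\section{Further questions}\label{sec:questions}

Let $S$ be a surface with large \'etale fundamental group. By Theorem~\ref{thm:global}, a stability condition on $S$ is geometric if and only if it is invariant under all finite Galois \'etale covers. So the Beauville-type case of \cite[Question 6.1]{Del25} is an instance of the following question, which we leave open. Example~\ref{ex:CY} shows that its analogue for threefolds has a negative answer.

\begin{question}
Let $S$ be a surface with large \'etale fundamental group. Is every $\sigma\in\Stab(S)$ invariant under all finite Galois \'etale covers?
\end{question}

The family $\cW$ in the proof of Theorem~\ref{thm:core} may contain infinitely many maximal subvarieties connected to a given point. We do not know whether finitely many always suffice.

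\begin{question}
Suppose that every morphism to $Y$ from a connected projective scheme with trivial \'etale fundamental group is constant on points. Does $\Stab_H^\dagger(Y)$ consist of geometric stability conditions?
\end{question}

\end{document}
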